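\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bs}{\backslash}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\pr}{\operatorname{pr}}
\def\hat{\widehat}
\def\tilde{\widetilde}
\def\oline{\overline}
\def\af{\mathfrak{a}}
\def\bfr{\mathfrak{b}}
\def\cf{\mathfrak{c}}
\def\gf{\mathfrak{g}}
\def\hf{\mathfrak{h}}
\def\kf{\mathfrak{k}}
\def\lf{\mathfrak{l}}
\def\sfr{\mathfrak{s}}
\def\tf{\mathfrak{t}}
\def\uf{\mathfrak{u}}
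\def\vf{\mathfrak{v}}
\def\la{\langle}
\def\ra{\rangle}

\title[Large scale metric geometry]{The large scale metric geometry of real spherical spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M27, 22F30, 53C35}
\keywords{spherical space, polar decomposition, Siegel's conjecture}

\begin{document}

\begin{abstract}
Let $Z=G/H$ be a real spherical space and $K<G$ a maximal compact subgroup.
We determine $K\bs G/H$ as a metric space, up to a bounded additive error.
It is a finite union of compression cones whose walls carry their own, in general
smaller, norms. Shortest paths are refracted into the walls, and the analogue of
Siegel's conjecture from reduction theory fails. For reductive $H$ we compute
the distance from the base point in terms of the weight cone of $Z$, and we prove that
the walls give no shortcuts if and only if $Z$ has an orthogonal polar decomposition.
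\end{abstract}

\maketitle

\section{Introduction}

This paper is about the metric which a real reductive group $G$ induces on an
algebraic homogeneous space $Z=G/H$. Let $K<G$ be a maximal compact subgroup and
$\af$ a Cartan subspace, endowed with a norm $|\cdot|$ which is invariant under the Weyl group.
Put $|g|=|X|$ for $g\in K\exp(X)K$, $X\in\af$, and
$$ d(z,z'):=\min\{|g| \mid g\in G,\ g\cdot z=z'\}\qquad (z,z'\in Z).$$
This is a metric on $K\bs G/H$. For a Euclidean norm it is the distance between
$H$-orbits in the Riemannian symmetric space $K\bs G$. Its growth governs Bernstein's
theory of the Plancherel measure \cite{B}, and its balls are used to count lattice points
on $Z$, see \cite{KSS}.

If $H$ is symmetric, then a flat of $K\bs G$ meets all $H$-orbits
orthogonally, and $K\bs G/H$ is the quotient of this flat by a finite group.
We consider the larger class of {\it real spherical} spaces, those on which
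a minimal parabolic subgroup has an open orbit. For them Knop, Kr\"otz, Sayag and
Schlichtkrull \cite{KKSS} proved the polar decomposition
\begin{equation}\label{polar} Z=\Omega\exp(\af_Z^-)\cdot F, \end{equation}
where $\Omega\subset G$ is compact, $F\subset Z$ is finite, and $\af_Z^-$ is the
compression cone in $\af_Z\simeq\af/(\af\cap\hf)$. The distance of $\exp(X)\cdot f$ from the
base point is comparable to $|X|$ up to multiplicative constants, see \cite{KKSS2}.

The decomposition (\ref{polar}) resembles the covering of an arithmetic quotient by
Siegel sets. There the distance within a Siegel set is the Euclidean one, up to an
additive constant. This was conjectured by Siegel and proved in \cite{D}, \cite{J}, \cite{L}.
The analogue for $Z$ reads
\begin{equation}\label{Siegel}
d(\exp(X)\cdot f,\exp(X')\cdot f)=\|X-X'\|_Z+O(1)
\end{equation}
for $X,X'\in\af_Z^-$ and $f\in F$, with $\|\cdot\|_Z$ the quotient norm of $\af_Z$. We shall see that (\ref{Siegel}) is false
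in general, and we find the correct formula.

The faces $\af_I^-$ of $\af_Z^-$ are indexed by sets $I$ of spherical roots. Let
$\af_I$ be the span of $\af_I^-$. For $f\in F$ let $\hf_{f,I}$ be the degeneration of
the isotropy algebra of $f$ in the direction of this face (see Section \ref{lst}).
The norm $|\cdot|$ extends by conjugation to the hyperbolic elements of $\gf$, and we define the {\it wall norms}
\begin{equation}\label{wallnorm}
\|V\|_{f,I}:=\min\{|Y| \mid Y\in V+\hf_{f,I},\ Y \text{ hyperbolic}\}\qquad(V\in\af_I).
\end{equation}
Let $\Cc$ be the quotient of $F\times\af_Z^-$ in which $(f,X)$ is identified with $(f',X)$ when
the rays $\exp(tX)\cdot f$ and $\exp(tX)\cdot f'$, $t\ge0$, stay at bounded distance.
A {\it chain} in $\Cc$ is a finite concatenation of straight segments
$\{f\}\times[X,X']\subset\{f\}\times\af_I^-$. Its length is the sum of the numbers $\|X'-X\|_{f,I}$.
Let $d_\Cc$ be the infimum of the lengths of chains between two points.

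\begin{theorem}\label{thm1}{\rm (Distance formula)}
Let $Z=G/H$ be a real spherical space. Then $d_\Cc$ is a metric, and there is a constant $C$ such that
$$\big|\,d(\exp(X)\cdot f,\exp(X')\cdot f')-d_\Cc([f,X],[f',X'])\,\big|\le C$$
for all $X,X'\in\af_Z^-$ and $f,f'\in F$. Furthermore, there is a number $N$ such that
$d_\Cc$ is computed by chains with at most $N$ segments.
\end{theorem}

Thus $K\bs G/H$ is at finite Gromov--Hausdorff distance from $(\Cc,d_\Cc)$, which is its
asymptotic cone. The subgroup $H$ is arbitrary, and no wavefront condition is needed.
The main tool is the action of split tori near their fixed points in the smooth
compactifications of Knop and Kr\"otz \cite{KK}. Every geodesic breaks into boundedly many pieces,
and each piece is governed by one such fixed point.

For the next two theorems let $H$ be reductive and let $|\cdot|$ be the Euclidean norm given by the
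trace form of a faithful representation. Let $\cf_Z\subset\af_Z^-$ be the {\it weight cone}, generated by
the lowest weights of the finite dimensional $\hf$-spherical representations
(see Section \ref{radial}). Let $\pr:\af_Z\to\cf_Z$ be the nearest point projection.

\begin{theorem}\label{thm2}
Let $Z=G/H$ be real spherical with $H$ reductive and base point $z_0$. Then
$$d(z_0,\exp(X)\cdot f)=|\pr(X)|+O(1)\qquad (X\in\af_Z^-,\ f\in F).$$
\end{theorem}

For reductive $H$ there is a decomposition $G=KAH$ by a theorem of Tanaka \cite{T}. It was pointed out in
\cite{KKSS} that the tori in such decompositions tend not to be orthogonal to $\kf+\hf$.
Our last result shows that the only obstruction to orthogonality lies at infinity.

\begin{theorem}\label{thm3}{\rm (Rigidity)}
Let $Z=G/H$ be real spherical with $H$ reductive. The following are equivalent:
\begin{enumerate}
\item The estimate {\rm(\ref{Siegel})} holds.
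\item $\cf_Z=\af_Z^-$.
\item $\af_Z$ is orthogonal to $\hf$.
\item There are $z\in Z$ and an abelian subalgebra $\bfr$, orthogonal to $\kf$ and to the
isotropy algebra of $z$, such that $Z=K\exp(\bfr)\cdot z$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm1} is proved in Section \ref{distance}, after preparations in Sections
\ref{prelim} and \ref{boundary}. Theorems \ref{thm2} and \ref{thm3} are proved in
Sections \ref{radial} and \ref{orth}. We have not obtained them for non-reductive $H$.

\section{Real spherical spaces}\label{prelim}

\subsection{Notation}
Let $G$ be the group of real points of a connected reductive group $G_\C$, and
$H=G\cap H_\C$ for an algebraic subgroup $H_\C$ defined over $\R$. We view $Z$ inside
$Z_\C=G_\C/H_\C$ and write $\hf_z$ for the isotropy algebra of $z\in Z$.
Let $\gf=\kf+\sfr$ be the Cartan decomposition, $\theta$ the Cartan involution, and $\af\subset\sfr$.
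Another choice of $K$ changes $d$ by a bounded amount. Orthogonality refers to the trace form $B$
of a faithful real representation. One has $|gg'|\le|g|+|g'|$ and $|g^{-1}|=|g|$.

A subspace of $\af$ is {\it rational} if it is the Lie algebra of an algebraic subtorus.
Orthogonal complements of rational subspaces are rational. An element of $\gf$ is {\it hyperbolic}, and a
subalgebra is {\it split}, if it is conjugate into $\af$. The maximal split subalgebras of the
Lie algebra of an algebraic subgroup of $G$ are conjugate under that subgroup, see \cite{BT}.

\subsection{The local structure theorem}\label{lst}
We recall some facts from \cite{KKS}, \cite{KKSS} and \cite[Sect.~2]{DKKS}. Let $P=MAN$ be a minimal parabolic
subgroup with $P\cdot z_0$ open, and $\af^-$ the closed negative Weyl chamber.
There is a parabolic subgroup $Q=LU\supset P$, with $A\subset L$, such that
$$P_\C\cdot z_0=Q_\C\cdot z_0\simeq U_\C\times L_\C\cdot z_0$$
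and such that $\hf$ contains the sum $\lf_{\rm n}$ of the non-compact simple ideals of $\lf$.
We realize $\af_Z$ as the orthogonal complement of $\af_H=\af\cap\hf$ in $\af$, and put $r=\dim\af_Z$.
Then $\af_Z$ is central in $\lf$ and orthogonal to $\lf\cap\hf$. With $\oline\uf=\theta(\uf)$ one has
\begin{equation}\label{graph}
\hf=(\lf\cap\hf)\oplus\{Y+T(Y)\mid Y\in\oline\uf\}
\end{equation}
for a linear map $T:\oline\uf\to\lf+\uf$. As in \cite{DKKS}, we take the Levi subgroup provided by
the proof of the local structure theorem. For reductive $H$ this means that $L$ is the centralizer of an element
\begin{equation}\label{X0}
X_0\in\af_Z\cap\hf^\perp,\qquad \alpha(X_0)<0\ \text{ for all roots $\alpha$ of $\uf$}.
\end{equation}

Let $S\subset\af_Z^*$ be the set of spherical roots, so that $\af_Z^-$ is defined by $\alpha\le0$, $\alpha\in S$.
This cone contains $\af^-\cap\af_Z$. For $I\subset S$ let $\af_I\subset\af_Z$ be the common kernel of
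$I$ and $\af_I^-=\af_I\cap\af_Z^-$.
Let $F$ be the set of points of $Z$ which have order at most two in the torus $A_\C\cdot z_0$.
With this set (\ref{polar}) holds, see \cite[Thm.~5.13]{KKSS} and \cite[Sect.~13]{KK}.
Each $f\in F$ lies in $\exp(i\af)\cdot z_0$. The limit
$$\hf_{f,I}:=\lim_{t\to\infty}e^{t\ad X}\hf_f$$
exists for $X$ in the relative interior of $\af_I^-$ and does not depend on $X$. It contains $\af_H$, and
$\hf_{z_0,\emptyset}=\oline\uf+\lf\cap\hf$.

\subsection{Smooth compactifications}
Fix a smooth fan $\Fc$ with support $\af_Z^-$, and let $A(\Fc)$ be the corresponding toric
embedding of $A_\C\cdot z_0$. By \cite[Thm.~7.1, Cor.~7.5, Cor.~7.12]{KK}, see also
\cite[Sect.~3]{DKKS}, there is a smooth $G_\C$-variety $\hat Z_\C\supset Z_\C$, defined over $\R$, such that:
\begin{itemize}
\item Its set $\hat Z$ of real points is compact.
\item It has a $P_\C$-stable open subset
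$\hat Z_0\simeq U_\C\times(L_\C\cdot z_0\times_{A_\C}A(\Fc))$ which meets every $G_\C$-orbit.
\item The $G_\C$-orbits correspond bijectively to the torus orbits in $A(\Fc)$, that is, to the cones of $\Fc$.
\end{itemize}
Hence the boundary is a divisor with normal crossings. Its components $D_i$ are smooth and
indexed by the rays $i$ of $\Fc$, and its strata are the $G_\C$-orbits.
The cone $\sigma(y)$ spanned by the rays $i$ with $y\in D_i$ is called the {\it type} of $y$.

We write $i\in\sigma$ if $i$ is a ray of $\sigma$. Let $\af_\sigma$ be the span of $\sigma$ and $I(\sigma)$ the set of spherical roots which vanish on it.
Let $e_i$ be the generator of the ray $i$ for which $\exp(te_i)$ multiplies the toric equation of $D_i$ by $e^{-t}$.
An element $X=\sum_{i\in\sigma}X_ie_i$ of $\sigma$ is given the coordinates $X_i=0$ for $i\notin\sigma$.
In this way we identify elements of $\af_Z^-$ with vectors $(X_i)$ indexed by all rays.
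For $X$ in the relative interior of $\sigma$ put
$$\hat z_{f,\sigma}:=\lim_{t\to\infty}\exp(tX)\cdot f\in\hat Z\cap\hat Z_0.$$
By (\ref{polar}), every $G$-orbit in the closure of $Z$ contains such a point.

We also need Sumihiro's theorem \cite{Su}: for a torus acting on a normal variety, each point has a stable affine
open neighborhood. For a split torus and a real point, intersection with the complex conjugate gives
such a neighborhood over $\R$. Its stable real ideals are spanned by real eigenfunctions.

\section{Polar coordinates and the boundary}\label{boundary}

\subsection{Normal weights}
Let $y\in\hat Z$ be of type $\sigma$. Choose local coordinates $x_i$ $(i\in\sigma)$ and $w_j$ at $y$,
where $x_i$ is an equation of $D_i$. The vector fields from $\gf$ are tangent to the $D_i$. Hence the linear map
\begin{equation}\label{logtan}
\gf\to\R^{\dim Z},\qquad Y\mapsto\big((Yx_i)/x_i,\ Yw_j\big)
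\end{equation}
depends smoothly on the point near $y$ at which it is evaluated. Let $\hf_y$ be its kernel at $y$.
For $y\in Z$ this is the isotropy algebra. In general, $\hf_y$ is the kernel of the {\it normal weight}
$$\nu_y:\gf_y\to\af_\sigma,\qquad \nu_y(Y)=-\sum_{i\in\sigma}\frac{Yx_i}{x_i}(y)\,e_i,$$
which is defined on the isotropy algebra $\gf_y$ of $y$. It describes the action on the
normal lines of the $D_i$, and $\nu_{g\cdot y}\circ\Ad(g)=\nu_y$.

\begin{lemma}\label{weights}
The map {\rm(\ref{logtan})} is surjective at each point, and $\hf_y$ depends continuously on $y\in\hat Z$.
Let $y\in G\cdot\hat z_{f,\sigma}$ and let $\tf\subset\gf_y$ be maximal split. Then
\begin{equation}\label{quotnorm}
\|V\|_{f,I(\sigma)}=\min\{|Y|\mid Y\in\tf,\ \nu_y(Y)=V\}\qquad(V\in\af_\sigma).
\end{equation}
\end{lemma}

\begin{proof}
At $\hat z_{f,\sigma}$ the map $\nu$ is the identity on $\af_\sigma$. The strata are $G_\C$-orbits.
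Hence $\nu_y$ is surjective for all $y$, and $\gf$ maps onto the tangent space of the stratum.
This gives the surjectivity, and with it the continuity of the kernel.
In particular $\hf_y=\hf_{f,I(\sigma)}$ for $y=\hat z_{f,\sigma}$, so that
$\nu_y^{-1}(V)=V+\hf_{f,I(\sigma)}$. Each hyperbolic element of $\gf_y$ is conjugate into $\tf$ under the
stabilizer of $y$, and this changes neither its norm nor its normal weight.
\end{proof}

Thus $\|\cdot\|_{f,I}$ is a norm on $\af_I$, and it is Euclidean if $|\cdot|$ is. We have
\begin{equation}\label{smaller}
\|\cdot\|_{f,I}\le\|\cdot\|_Z,\qquad \|\cdot\|_{f,\emptyset}=\|\cdot\|_Z,
\end{equation}
since $\af_H\subset\hf_{f,I}$, and since one can take $\tf=\af$ when $\dim\sigma=r$.

\subsection{Cutting along the boundary}
Choose a continuous norm on the line bundle $\mathcal O(D_i)$ over $\hat Z$ for which the canonical
section $s_i$ has norm at most one. Put $\ell_i=-\log\|s_i\|$ and $\ell=(\ell_i)$.
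For a local equation $x_i$ of $D_i$, the function $\ell_i+\log|x_i|$ is locally bounded.
By compactness of $\hat Z$, the difference $\ell(g\cdot z)-\ell(z)$ is bounded for $|g|\le1$ and $z\in Z$. This gives the first of the estimates
\begin{equation}\label{ell}
\ell(g\cdot z)-\ell(z)=O(1+|g|),\qquad \ell(\exp(X)\cdot f)=X+O(1).
\end{equation}
The second one holds for $X\in\af_Z^-$, since $\exp(\sigma)\cdot f$ is relatively compact in the toric chart of $\sigma$.

Near a boundary point, $Z$ may occupy several of the orthants cut out by the $D_i$. We separate them.
Let $\tilde Z$ be the set of pairs which consist of a point of $\hat Z$ and a germ of an open orthant at that point,
contained in $Z$. This is a compact $G$-manifold with corners, and its interior is $Z$.
Let $y_{f,\sigma}\in\tilde Z$ be the limit of $\exp(tX)\cdot f$ for $X$ in the relative interior of $\sigma$.

Suppose that $X_n\in\sigma$, that the coordinates of $X_n$ converge in $[0,\infty]$, and that the limits are
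infinite exactly for the rays of a face $\tau$. In toric coordinates one sees that
\begin{equation}\label{toric}
\lim\exp(X_n)\cdot f\in A\cdot y_{f,\tau},\qquad y_{f,\sigma}\in\oline{A\cdot y_{f,\tau}}.
\end{equation}
By (\ref{polar}) every $G$-orbit in $\tilde Z$ therefore contains a point $y_{f,\tau}$.

\begin{lemma}\label{disjoint}
The set $\tilde Z_\tau=\{y\in\tilde Z\mid\sigma(y)\supset\tau\}$ is the disjoint union of the closures of
the finitely many $G$-orbits of type $\tau$.
\end{lemma}

\begin{proof}
It is a compact manifold with corners, and its interior consists of the points of type $\tau$.
Hence the interior has finitely many components, and they have disjoint closures. The orbits are open in the interior
by Lemma \ref{weights}, so they are unions of components.
\end{proof}

\begin{lemma}\label{bounded}
Let $z_n,z_n'\in Z$ converge to $y,y'\in\tilde Z$. Then $d(z_n,z_n')$ is bounded if and only if
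$G\cdot y=G\cdot y'$ and $\ell(z_n)-\ell(z_n')$ is bounded.
\end{lemma}

\begin{proof}
If $z_n'=g_n\cdot z_n$ with $g_n$ bounded, then a limit point of $g_n$ maps $y$ to $y'$, and (\ref{ell}) applies.
For the converse we may assume $y=y'$. For large $n$ both points lie in the same orthant of a small coordinate cube at $y$.
Join them by a segment which is straight in the coordinates $(\log|x_i|,w_j)$. It stays in the cube, and
its velocity in these coordinates is bounded. Using a continuous right inverse of (\ref{logtan}), we write it as
a trajectory of $\dot z=Y_n(t)\cdot z$, $0\le t\le 1$, with $Y_n(t)\in\gf$ uniformly bounded.
Integration in $G$ gives a bounded sequence $g_n$ with $g_n\cdot z_n=z_n'$.
\end{proof}

Several uniform bounds below are proved as follows: we show that every sequence of data
has a subsequence along which the quantity in question is bounded. We pass to subsequences without changing notation.

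\begin{cor}\label{glue}
\begin{enumerate}
\item For $X$ in the relative interior of $\sigma$ one has $[f,X]=[f',X]$ if and only if $G\cdot y_{f,\sigma}=G\cdot y_{f',\sigma}$.
\item There is a constant $C$ such that $d(\exp(X)\cdot f,\exp(X)\cdot f')\le C$ whenever $[f,X]=[f',X]$.
\item For each $c>0$ there is a $C$ with the following property. If $d(\exp(X)\cdot f,\exp(X')\cdot f')\le c$, then $[f,X]$ and $[f',X']$ are
joined by a chain with two segments and length at most $C$.
\end{enumerate}
\end{cor}

\begin{proof}
(1) follows from Lemma \ref{bounded} and (\ref{ell}). If $G\cdot y_{f,\sigma}=G\cdot y_{f',\sigma}$, then the same holds for all faces of
$\sigma$, by (\ref{toric}) and Lemma \ref{disjoint}. So (2) follows from (\ref{toric}) and Lemma \ref{bounded}.

For (3) take sequences $X_n\in\sigma$ and $X_n'\in\sigma'$ whose coordinates converge in $[0,\infty]$.
By Lemma \ref{bounded} the difference $X_n-X_n'$ is bounded, the infinite limits belong to a common face $\tau$, and
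$G\cdot y_{f,\tau}=G\cdot y_{f',\tau}$. Let $X_n^\tau\in\tau$ be obtained from $X_n$ by setting the other coordinates to zero.
Then $[f,X_n^\tau]=[f',X_n^\tau]$ for large $n$. The segments $[X_n,X_n^\tau]$ and $[X_n^\tau,X_n']$ have bounded length.
\end{proof}

\section{The distance formula}\label{distance}

\subsection{Moving along a wall}
The torus which realizes a wall norm need not lie in $A$. We let it act on a slice of its own.

\begin{prop}\label{upper}
There is a constant $C$ such that
$$d(\exp(X)\cdot f,\exp(X')\cdot f)\le\|X'-X\|_{f,I}+C$$
for all $f\in F$, $I\subset S$ and $X,X'\in\af_I^-$.
\end{prop}

\begin{proof}
The face $\af_I^-$ is covered by finitely many cones $\sigma\in\Fc$ with $I(\sigma)=I$. After subdividing the segment,
we may assume that $X$ and $X'$ lie in one of them.

Let $y=\hat z_{f,\sigma}$ and let $\tf\subset\gf_y$ be maximal split. By Sumihiro's theorem we can choose the
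local coordinates $x_i,w_j$ at $y$ to be real $\tf$-eigenfunctions which vanish at $y$. In these coordinates the vector fields from $\tf$ are
linear and diagonal. Fix a small $\epsilon>0$. For $X\in\sigma$ let $s(X)\in Z$ be the point in the orthant $y_{f,\sigma}$ with
$$|x_i|=\epsilon e^{-X_i},\qquad w_j=0.$$
By (\ref{quotnorm}) there is $Y\in\tf$ with $\nu_y(Y)=X'-X$ and $|Y|=\|X'-X\|_{f,I}$. The curve $s(X+t(X'-X))$, $0\le t\le1$, stays in the chart and is
an integral curve of $Y$. Hence $s(X')=\exp(Y)\cdot s(X)$. As $\tf$ is conjugate into $\af$, we have $|\exp Y|\le|Y|+O(1)$.

It remains to bound $d(s(X),\exp(X)\cdot f)$ for $X\in\sigma$. Take $X_n$ and $\tau$ as in (\ref{toric}).
The limit of $s(X_n)$ in $\tilde Z$ lies in the local stratum of type $\tau$ at $y_{f,\sigma}$, which is connected.
So the closure of its orbit contains $y_{f,\sigma}$. By (\ref{toric}) and Lemma \ref{disjoint} this orbit is $G\cdot y_{f,\tau}$.
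Since $\ell(s(X))=X+O(1)$, Lemma \ref{bounded} applies.
\end{proof}

\subsection{Geodesics in polar coordinates}
Every point of $\hat Z$ has an $A_\C$-stable affine neighborhood, defined over $\R$, on which the ideal of each $D_i$ is generated by
a real eigenfunction $x_i$. Indeed, start with a neighborhood from Sumihiro's theorem. Some eigenfunction generates the ideal at the
given point. It does so on a stable open set, to which we apply the theorem again.

Complete the $x_i$ to a finite system of real eigenfunctions $\varphi_j$ which generate the coordinate ring, say
$\varphi_j(\exp(Y)\cdot z)=e^{\chi_j(Y)}\varphi_j(z)$. The real points with $|\varphi_j|\le R$ for all $j$
form a compact set, which we call a {\it box}. We cover $\hat Z$ by finitely many boxes, say $N_0$ of them.

For $Y\in\af$ and $z\in Z$, the times $t$ for which $\exp(tY)\cdot z$ lies in a given box form a closed interval.
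So every segment of this curve splits into at most $N_0$ pieces, each contained in a box.
For large $t$ the curve stays in one box. Consequently $y=\lim_{t\to\infty}\exp(tY)\cdot z$ exists in $\hat Z$, and
\begin{equation}\label{ray}
Y\in\gf_y,\qquad \nu_y(Y)\in\sigma(y),\qquad \ell(\exp(tY)\cdot z)=t\,\nu_y(Y)+O(1)
\end{equation}
as $t\to\infty$. The next result is a uniform version of this for segments.

\begin{prop}\label{lower}
There is a constant $C$ with the following property. Let $Y\in\af$ and $z\in Z$, and assume that
$z(t)=\exp(tY)\cdot z$ lies in one box for $|t|\le\frac12$. Then there are $f\in F$, $\sigma\in\Fc$ and $X^\pm\in\sigma$ such that
$$d\big(z(\pm\tfrac12),\exp(X^\pm)\cdot f\big)\le C,\qquad \|X^+-X^-\|_{f,I(\sigma)}\le|Y|+C.$$
\end{prop}

\begin{proof}
Take a sequence $(Y_n,z_n)$ for one box. We may assume that the midpoints $z_n$ converge to a point
$\tilde y\in G\cdot y_{f,\sigma}$ of $\tilde Z$. Let $y$ be its image in the box. We have
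$$|\varphi_j(z_n)|\,e^{|\chi_j(Y_n)|/2}\le R.$$
Hence $\chi_j(Y_n)$ is bounded whenever $\varphi_j(y)\ne0$. The common kernel of these $\chi_j$ is $\af\cap\gf_y$. Therefore
$$Y_n=Y_n'+O(1)\quad\text{with}\quad Y_n'\in\af\cap\gf_y.$$
If $\chi_i$ is the weight of $x_i$, then
\begin{equation}\label{affine}
\ell_i(z_n(t))=-\log|x_i(z_n)|-t\chi_i(Y_n)+O(1)\qquad(|t|\le\tfrac12).
\end{equation}
This is bounded for $i\notin\sigma$. Put $X_n^\pm=\sum_{i\in\sigma}\ell_i(z_n(\pm\frac12))e_i\in\sigma$. By (\ref{affine}),
$$X_n^+-X_n^-=\nu_y(Y_n')+O(1).$$
Now (\ref{quotnorm}), with $\tf\supset\af\cap\gf_y$, gives the second inequality.

For the first one we treat the sign $+$. We may assume that the coordinates of $X_n^+$ converge in $[0,\infty]$, and that $z_n(\frac12)$ converges to
$\tilde y^+\in\tilde Z$. Its type $\tau$ is a face of $\sigma$. By (\ref{toric}) the limit of $\exp(X_n^+)\cdot f$ lies in $G\cdot y_{f,\tau}$.
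In view of Lemma \ref{bounded} we only need to show that $\tilde y^+$ lies in this orbit too.

For $i\in\tau$ the function $\ell_i(z_n(t))$ tends to infinity at $t=0$ and at $t=\frac12$. By (\ref{affine}) it does so uniformly in between.
Hence the connected sets $z_n([0,\frac12])$ eventually lie in any given neighborhood of $\tilde Z_\tau$.
By Lemma \ref{disjoint}, the points $\tilde y$ and $\tilde y^+$ belong to the closure of the same orbit of type $\tau$. By (\ref{toric}) this orbit is $G\cdot y_{f,\tau}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}
Write $p=[f,X]$, $p'=[f',X']$, $z=\exp(X)\cdot f$ and $z'=\exp(X')\cdot f'$. Let $d_n(p,p')$ be the infimum of the lengths
of chains with at most $n$ segments. By Proposition \ref{upper} and Corollary \ref{glue}(2),
\begin{equation}\label{up} d(z,z')\le d_n(p,p')+Cn\qquad(n\ge1).\end{equation}
Conversely, let $z'=k\exp(Y)k'\cdot z$ with $k,k'\in K$, $Y\in\af$ and $|Y|=d(z,z')$. Cut the curve $\exp(tY)k'\cdot z$, $0\le t\le1$, into at most $N_0$ pieces,
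each in a box. Proposition \ref{lower} replaces each piece by a segment in $\Cc$, and Corollary \ref{glue}(3) closes the gaps.
With $N=3N_0+2$ we obtain
\begin{equation}\label{down} d_N(p,p')\le d(z,z')+C.\end{equation}
Each $d_n$ is homogeneous under the dilations $[f,X]\mapsto[f,tX]$. Apply both inequalities to $tp$ and $tp'$, and let $t\to\infty$.
This gives $d_N\le d_n$ for all $n$, so $d_N=d_\Cc$. The estimate of the theorem now follows from (\ref{up}) and (\ref{down}).

Finally, suppose that $d_\Cc(p,p')=0$. Then the rays $\exp(tX)\cdot f$ and $\exp(tX')\cdot f'$ stay at bounded distance. Hence $X=X'$ by (\ref{ell}), and $p=p'$.\qed

\begin{cor}\label{criterion}
The estimate {\rm(\ref{Siegel})} holds if and only if $\|\cdot\|_{f,I}=\|\cdot\|_Z$ on $\af_I$ for all $f$ and $I$.
\end{cor}

\begin{proof}
If the norms agree, then the projection $\Cc\to\af_Z$ does not increase lengths, and straight segments are shortest chains.
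The converse follows from Proposition \ref{upper}, (\ref{smaller}) and homogeneity.
\end{proof}

\begin{ex}\label{triple}
Let $G=\mathrm{SL}(2,\C)^3$ and let $H$ be the diagonal. Then $K\bs G/H$ is the space of congruence classes of triangles in hyperbolic $3$-space.
The cone $\Cc$ is an octant. Its point $(a,b,c)$ is a triangle whose vertices lie at distances $a,b,c$ along three fixed rays with distinct end points.
For the Riemannian norm, the metric in the interior is $da^2+db^2+dc^2$.

On the wall $c=0$ the algebra $\hf_{f,I}$ contains one more split direction. It comes from the translations along the geodesic which joins the first two end points.
The metric on this wall is
$$\min_t\big[(da+t)^2+(db-t)^2+t^2\big]=da^2+db^2-\tfrac13(da-db)^2.$$
Hence the distance in $\Cc$ from $(a+s,b,c)$ to $(a,b+s,c)$ is at most $2c+\sqrt{2/3}\,s$, whereas the straight segment has length $\sqrt2\,s$ if $c>0$.
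So (\ref{Siegel}) fails, even on the open octant.
\end{ex}

\section{The distance from the base point}\label{radial}

From now on $H$ is reductive and $|X|^2=B(X,X)$. Then $\|\cdot\|_Z=|\cdot|$ on $\af_Z$, and we identify $\af^*$ with $\af$.
By Mostow's theorem \cite{M} there is a point $z_1\in Z$ for which $\hf_{z_1}$ is $\theta$-stable.
Put $\vf_z=\sfr\cap\hf_z^\perp$. A shortest geodesic to an orbit in $K\bs G$ is perpendicular to that orbit. So for all $z,z'\in Z$,
\begin{equation}\label{normal}
z'\in K\exp(\xi)\cdot z\quad\text{for some $\xi\in\vf_z$ with $|\xi|=d(z,z')$}.
\end{equation}

\subsection{Spherical representations}
We consider non-trivial irreducible real rational representations $E$ of $G$ whose lowest $\af$-weight space is a line fixed by $M$.
Denote the lowest weight by $\lambda\in\af^-$. By the Cartan--Helgason theorem, every rational ray in $\af^-$ contains such a weight.
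We endow $E$ with an inner product for which $K$ is orthogonal and $\sfr$ is symmetric.

Call $E$ {\it spherical} if it has a vector $v\ne0$ which is killed by $\hf$. We recall from \cite[Sect.~5.1]{KKSS}:
\begin{itemize}
\item $v$ is unique up to a scalar, its component of weight $\lambda$ is non-zero, and $\lambda\in\af_Z$.
\item Every weight $\mu$ which occurs in $v$ satisfies $\mu\le\lambda$ on $\af_Z^-$.
\item The lowest weights of the spherical representations form, together with $0$, a monoid.
\end{itemize}
The weight cone $\cf_Z\subset\af^-\cap\af_Z$ is the closed convex cone generated by this monoid.

The group $H_\C$ acts on $v$ by a character of finite order. Hence $\phi_E(g\cdot z_0):=\|g\cdot v\|$ is a well defined $K$-invariant function on $Z$. It satisfies
\begin{equation}\label{lip}
\big|\log\phi_E(z)-\log\phi_E(z')\big|\le|\lambda|\,d(z,z').
\end{equation}
The weight spaces are orthogonal and $F\subset\exp(i\af)\cdot z_0$. So for some $c_E>0$,
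\begin{equation}\label{growth}
c_E\,e^{B(\lambda,X)}\le\phi_E(\exp(X)\cdot f)\le e^{B(\lambda,X)}\phi_E(z_0)\qquad(X\in\af_Z^-,\ f\in F).
\end{equation}

\subsection{A duality formula}
The functions $\phi_E$ detect the distance from $z_1$ exactly. To see this we use a theorem which goes back to Zhang \cite{Zh}, in the form
of Franks and Walter \cite[Thm.~1.1]{FW}. Let a connected complex reductive group act on a vector space, with an inner product
invariant under a maximal compact subgroup. Let $\Pi_n$ be the projection onto the invariants in the $n$-th tensor power. Then
\begin{equation}\label{FW}
\limsup_{n\to\infty}\|\Pi_nw^{\otimes n}\|^{1/n}=\inf_h\|h\cdot w\|.
\end{equation}
By \cite{KN} the right side equals $\|w\|$ if $\la Y\cdot w,w\ra=0$ for all $Y$ in the Lie algebra.

Let $\kappa:\sfr\to\af^-$ assign to each element its $K$-conjugate in $\af^-$.

\begin{lemma}\label{dense}
The elements $\xi$ for which $\kappa(\xi)$ spans a rational ray are dense in $\vf_{z_1}\setminus\{0\}$.
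\end{lemma}

\begin{proof}
On a dense open subset of $\vf_{z_1}$, the open face of $\af^-$ which contains $\kappa(\xi)$ is locally constant, and $\kappa$ is smooth of locally constant rank.
Let $\xi=\Ad(k)\kappa(\xi)$ lie in this set, and let $\af'$ be the span of the face.
The differential of $\kappa$ at $\xi$ is $\Ad(k^{-1})$ followed by the orthogonal projection to $\af'$.
Since $\sfr=\vf_{z_1}\oplus(\sfr\cap\hf_{z_1})$, its image is the orthogonal complement of $\af'\cap\Ad(k^{-1})\hf_{z_1}$ in $\af'$.
This subspace is rational and varies continuously, so it is locally constant. By homogeneity it contains $\kappa(\xi)$.
Thus $\kappa$ is locally a submersion onto an open part of a rational subspace.
\end{proof}

\begin{prop}\label{dual}
If $Z$ is not compact, then
$$d(z_1,z)=\sup_E\ \frac1{|\lambda|}\log\frac{\phi_E(z)}{\phi_E(z_1)}\qquad(z\in Z),$$
where $E$ runs through the spherical representations.
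\end{prop}

\begin{proof}
The inequality $\ge$ is (\ref{lip}). By (\ref{normal}) it suffices to show that the supremum is at least $|\xi|$ for
$z=\exp(\xi)\cdot z_1$, $\xi\in\vf_{z_1}$. By (\ref{lip}) and Lemma \ref{dense} we may assume that $\xi=c\Ad(k)\lambda$, where $c>0$, $k\in K$, and
$\lambda$ is the lowest weight of a representation $E$ as above, not necessarily spherical.

Let $w$ be the image under $k$ of a unit lowest weight vector. Then $\la Y\cdot w,w\ra=c^{-1}B(Y,\xi)$ for all $Y\in\gf$, and this vanishes on $\hf_{z_1}$.
Apply (\ref{FW}) to the identity component of the complex stabilizer of $z_1$. The vectors $v_n=\Pi_nw^{\otimes n}$ satisfy $\limsup\|v_n\|^{1/n}=1$.
They are real, and they lie in the irreducible submodule $E_n$ generated by $w^{\otimes n}$, whose lowest weight is $n\lambda$.
If $v_n\ne0$, then $E_n$ is spherical and
$$\frac{\phi_{E_n}(z)}{\phi_{E_n}(z_1)}=\frac{\|\exp(\xi)\cdot v_n\|}{\|v_n\|}
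\ge\frac{\la v_n,\exp(\xi)\cdot w^{\otimes n}\ra}{\|v_n\|}=e^{n|\lambda||\xi|}\,\|v_n\|.$$
Take logarithms and divide by $n|\lambda|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
We may assume that $Z$ is not compact. Put $h(X)=\sup_EB(\lambda,X)/|\lambda|$.
Proposition \ref{dual}, (\ref{lip}) and the upper bound in (\ref{growth}) give
$$d(z_1,\exp(X)\cdot f)\le h(X)+d(z_0,z_1).$$
For each fixed $E$, the lower bound in (\ref{growth}) gives
$$d(z_1,\exp(tX)\cdot f)\ge tB(\lambda,X)/|\lambda|-O(1).$$
By Theorem \ref{thm1} and homogeneity, the distance in $\Cc$ from the vertex to $[f,X]$ is therefore $h(X)$.
In particular $h(X)\ge0$. As $\cf_Z$ is a closed convex cone, this implies $h(X)=|\pr(X)|$. Now apply Theorem \ref{thm1} once more.
\end{proof}

\begin{ex}
In Example \ref{triple} the weight cone is defined by the triangle inequalities for $a,b,c$, by the Clebsch--Gordan rule.
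For $a\ge b+c$ the distance from the base point is
$$\sqrt{a^2+b^2+c^2-\tfrac13(a-b-c)^2}+O(1).$$
For $\mathrm{GL}(n+1,\C)\times\mathrm{GL}(n,\C)/\mathrm{GL}(n,\C)$ one projects instead onto the cone defined by the interlacing inequalities.
\end{ex}

\section{Orthogonal polar decompositions}\label{orth}

\subsection{Generic flats}
Call $X\in\af_Z$ {\it regular} if no root of $\uf$ vanishes on it, and {\it generic} if it lies in no proper rational subspace of $\af_Z$.
Generic elements are regular, by (\ref{X0}).

By (\ref{graph}), the affine space $X+\uf_\C$ contains exactly one element orthogonal to $\hf$. It is real and depends linearly on $X$.
For regular $X$ the map $n\mapsto\Ad(n)X$ is a bijection of $U_\C$ onto $X+\uf_\C$. So this element equals $\Ad(n(X))X$ for a unique $n(X)\in U$.
The map $X\mapsto n(X)$ is rational, and its denominators are products of roots. For regular $X$ and $z\in P_\C\cdot z_0$ we get
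\begin{equation}\label{unique}
X\perp\hf_z\iff z\in L_\C\,n(X)^{-1}\cdot z_0.
\end{equation}

The form $B$ is non-degenerate on $\hf_z$. Let $p_z$ be the orthogonal projection onto $\hf_z$, and define a quadratic form on $\af_Z$ by
$$q_z(V)=B(p_zV,p_zV).$$
It is the same for all $z$ as in (\ref{unique}), and we denote it by $\delta_X$. Thus $\delta_X$ is a rational function of $X$ whose denominators are
products of roots, and
\begin{equation}\label{radialzero} \delta_X(X)=0.\end{equation}

The following lemma is a variant of Knop's analysis of generic flats \cite{Kn}, see also \cite{KuS}.

\begin{lemma}\label{flat}
Let $X\in\af_Z$ be generic and let $z\in Z$ satisfy $X\perp\hf_z$. Then there is $g\in G$ which normalizes $\af_Z$, such that
$\Ad(g)X\in\af_Z^-$ and $g\cdot z\in P_\C\cdot z_0$.
\end{lemma}

\begin{proof}
Let $y=\lim\exp(tX)\cdot z\in\hat Z$, of type $\sigma$. As $X$ is generic, $\af_Z\subset\gf_y$. By Lemma \ref{weights} we have $X\perp\hf_y$. So the
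rational subspace $\af_Z\cap\hf_y$ is zero. Hence $\nu_y$ is injective on $\af_Z$, and $\dim\sigma=r$.

Choose $g$ and $f$ with $g\cdot y=\hat z_{f,\sigma}$. The isotropy algebra of this point contains $\af$, so we can arrange that $\Ad(g)\af_Z\subset\af$.
The element $X'=\Ad(g)X$ is orthogonal to $\hf_{f,\emptyset}\supset\af_H$. Thus $X'\in\af_Z$, and $\Ad(g)\af_Z=\af_Z$ by genericity.
By (\ref{ray}) we have $X'=\nu_{g\cdot y}(X')\in\sigma$. Finally, $\exp(tX')g\cdot z$ converges to a point of the $P_\C$-stable open set $\hat Z_0$.
Hence $g\cdot z\in\hat Z_0\cap Z_\C=P_\C\cdot z_0$.
\end{proof}

\begin{lemma}\label{moment}
For each $X\in\cf_Z$ there is $z\in K\cdot z_1$ with $X\perp\hf_z$.
\end{lemma}

\begin{proof}
By (\ref{normal}) we can write $\exp(tX)\cdot z_0\in K\exp(tY_t)k_t\cdot z_1$, where $k_t\in K$, $Y_t\in\af^-$ is orthogonal to $\hf_{k_t\cdot z_1}$,
and $|Y_t|\le|X|+O(1/t)$. Let $(Y,k)$ be a limit point for $t\to\infty$. The operator norm of $\exp(tY_t)$ on $E$ is $e^{tB(\lambda,Y_t)}$.
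So (\ref{growth}) gives $B(\lambda,X)\le B(\lambda,Y)$ for all $\lambda\in\cf_Z$. Take $\lambda=X$. Since $|Y|\le|X|$, it follows that $Y=X$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}
(1)$\Rightarrow$(2). By Theorem \ref{thm2} we have $|\pr(X)|=|X|$ for all $X\in\af_Z^-$. Hence $\pr(X)=X$.

(2)$\Rightarrow$(3). First let $X\in\af_Z^-$ be generic. Choose $z$ as in Lemma \ref{moment}, and then $g$ as in Lemma \ref{flat}.
The conjugate elements $X$ and $\Ad(g)X$ both lie in $\af_Z^-=\cf_Z\subset\af^-$. So they are equal, and $g$ centralizes $\af_Z$.
Therefore $\delta_X=q_{g\cdot z}=q_z$. As $\hf_z$ is $\theta$-stable, $p_z$ preserves $\sfr$, and
\begin{equation}\label{bound} 0\le\delta_X(V)\le|V|^2\qquad(V\in\af_Z).\end{equation}
For an arbitrary generic $X\in\af_Z$, apply Lemma \ref{flat} to $n(X)^{-1}\cdot z_0$. It shows that $\delta_X$ differs by an isometry of $\af_Z$ from
$\delta_{X'}$, for a generic $X'\in\af_Z^-$. So (\ref{bound}) holds for all generic $X$, and by continuity for all regular $X$.

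A bounded rational function whose denominator is a product of real linear forms is a polynomial, hence constant.
So $\delta_X$ does not depend on $X$, and by (\ref{radialzero}) it is zero.

Return to the points $z$ and $g\cdot z$ chosen first. Since $B$ is positive definite on $\sfr$, the equation $q_z=0$ means $\af_Z\perp\hf_z$.
Hence $\af_Z\perp\hf_{g\cdot z}$. Now use (\ref{unique}) for the element $X_0$ of (\ref{X0}), which has $n(X_0)=1$.
It gives $g\cdot z\in L_\C\cdot z_0$, and (3) follows.

(3)$\Rightarrow$(1). The space $\af_Z$ is centralized by $A_\C$. So it is orthogonal to all $\hf_f$, and to their limits $\hf_{f,I}$.
Apply (\ref{quotnorm}) at $\hat z_{f,\sigma}$, where $\af_\sigma=\af_I$ and $\tf\supset\af_I$. We get $\|V\|_{f,I}=|V|$, and Corollary \ref{criterion} applies.

(3)$\Rightarrow$(4). For $z=\exp(tX_0)\cdot z_0$ we have $\af_Z\subset\vf_z$. As $t\to\infty$, the algebra $\hf_z$ tends to $\oline\uf+\lf\cap\hf$.
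The elements of $\sfr$ which are orthogonal to this limit form the space $\af_Z$, since $\lf_{\rm n}+\af_H\subset\lf\cap\hf$.
By semicontinuity, $\vf_z=\af_Z$ for large $t$. Then $Z=K\exp(\af_Z)\cdot z$ by (\ref{normal}).

(4)$\Rightarrow$(2). After conjugation by $K$ we may assume $\bfr\subset\af$. By Sard's theorem we can move $z$ along $\exp(\bfr)\cdot z$ so that
$\kf+\bfr+\hf_z=\gf$. Then $\vf_z=\bfr$. By (\ref{ray}) and (\ref{ell}), the limit
$$\vartheta(Y)=\lim_{t\to\infty}\tfrac1t\,\ell(\exp(tY)\cdot z)$$
exists locally uniformly, and it defines a Lipschitz map $\vartheta:\bfr\to\af_Z^-$.

Let $X\in\af_Z^-$. Apply (\ref{normal}) to $z$ and $\exp(tX)\cdot z_0$, and let $t\to\infty$ along a suitable sequence. With Theorem \ref{thm2} we find $Y\in\bfr$ such that
\begin{equation}\label{onto}\vartheta(Y)=X,\qquad |Y|=|\pr(X)|.\end{equation}
So $\vartheta$ is surjective, and $\dim\bfr\ge r$.

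Suppose that $Y\in\bfr$ avoids the kernels of those weights $\chi_j$ of the boxes which are non-zero on $\bfr$. Then $y=\lim\exp(tY)\cdot z$ is fixed by $\bfr$.
By Lemma \ref{weights} we have $\bfr\perp\hf_y$. Hence $\nu_y$ is injective on $\bfr$, and $\dim\sigma(y)=r$.
Now (\ref{quotnorm}) with $\tf\supset\bfr$, and (\ref{smaller}), give $|Y|=|\nu_y(Y)|=|\vartheta(Y)|$. By continuity this holds for all $Y\in\bfr$.
With (\ref{onto}) we obtain $|\pr(X)|=|X|$, that is, $X\in\cf_Z$.\qed

\begin{rmk}
Condition (4) says that $H$ acts hyperpolarly on $K\bs G$. Such actions are rare: on an irreducible symmetric space, those of
cohomogeneity at least two have the orbits of a symmetric subgroup, see \cite{Ko}. For reductive $H$, shortcuts are thus the rule outside the symmetric case and rank one.
Since $\cf_Z\subset\af^-$, they occur whenever $Z$ is not wavefront in the sense of \cite{KKSS}.
Example \ref{triple} shows that they occur in wavefront spaces as well.
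\end{rmk}

\end{document}
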